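\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\mathrm d}
\newcommand{\ddt}{\frac{\dif}{\dif t}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\nabla}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\title{A Short Proof of Global Existence and Decay of Large Strong Solutions\\ to the 3D Full Compressible Navier--Stokes Equations\\ with Density-dependent Viscosities}
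\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous, heat-conducting ideal gas in $\R^3$ whose viscosities are proportional to $\rho^\al$. For $\al>4$, Li, Lu, Shang and Yu proved that initial velocities and temperatures of any size in $H^2$ give rise to global strong solutions when the far-field density is large. We give a short proof of their theorem that works for every $\al>2$. It consists of the entropy identity and three elementary energy inequalities, which add up to one Lyapunov functional. The same functional gives their decay rate for $L^{p_0}$ data, now in the full $H^2$ norm. One time-integrability assertion in their statement holds for $\D u$ but not for $u$, as we show by an example.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and absolute temperature $\theta$ of an ideal polytropic gas with pressure $R\rho\theta$ and unit specific heat obey
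\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
\rho\dot u+R\D(\rho\theta)=\dv\big(\rho^\al\bS(u)\big),\\[3pt]
\rho\dot\theta+R\rho\theta\dv u=\rho^\al\bS(u):\D u+\kappa\Delta\theta,
\end{cases}
\qquad x\in\R^3,\ t>0.
\end{equation}
Here the dot stands for $\partial_t+u\cdot\D$, and $\bS(u)=\mu(\D u+\D u^\top)+\lambda\dv u\,\mathbb I_3$. The constants satisfy
\[
\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad \kappa>0,\qquad R>0.
\]
Given a constant $\vr>0$, we prescribe
\begin{equation}\label{IC}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (\rho,u,\theta)\to(\vr,0,1)\quad\text{as }|x|\to\infty.
\end{equation}

For constant viscosities, Matsumura and Nishida \cite{MN79,MN80} obtained global solutions near an equilibrium in 1979--1980. Later, Hoff \cite{Hoff} admitted discontinuous data, Wen and Zhu \cite{WZ} treated small mass, and Huang and Li \cite{HL} treated small energy with vacuum. Deng, Zhang and Zhao \cite{DZZ} showed for isentropic flow that a large viscosity can replace the smallness of the energy.

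When the viscosities grow with $\rho$, a large density has a similar effect. In 2023, Yu \cite{Yu} used this to construct large isentropic solutions, and Huang, Li and Zhang \cite{HLZ} then enlarged the range of exponents. The full system \eqref{NS} was treated in 2024 by Li, Lu, Shang and Yu \cite{LLSY}, for $\al>4$. Their proof, the only one known to us, is a bootstrap on eight functionals. It uses a modified effective viscous flux, $L^p$ elliptic estimates, time-weighted bounds for $\dot u$ and $\dot\theta$, and separate arguments for $t\le1$ and $t\ge1$. Related results have since been obtained for temperature-dependent coefficients \cite{LLS} and for micropolar fluids \cite{LX}.

We prove the following form of the main theorem of \cite{LLSY} without any of these devices.

\begin{theorem}\label{th1}
Let $\al>2$, $C_0>0$ and $0<\underline\theta<1$. There are constants $\eta>0$ and $\vr_*>1$, depending only on $\al,\mu,\lambda,\kappa,R,C_0,\underline\theta$, with the following property. If $\vr\ge\vr_*$ and
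\begin{equation}\label{data}
\|\rho_0-\vr\|_{H^2}\le\eta\vr,\qquad \|u_0\|_{H^2}+\|\theta_0-1\|_{H^2}\le C_0,\qquad \theta_0\ge\underline\theta,
\end{equation}
then \eqref{NS}--\eqref{IC} has a unique global strong solution such that
\begin{equation}\label{reg}
\begin{cases}
(\rho-\vr,u,\theta-1)\in C([0,\infty);H^2)\cap L^\infty(0,\infty;H^2),\quad (\D u,\D\theta)\in L^2(0,\infty;H^2),\\[3pt]
(u_t,\theta_t)\in L^2(0,\infty;H^1)\cap L^\infty(0,\infty;L^2),\quad \rho_t\in L^\infty(0,\infty;H^1).
\end{cases}
\end{equation}
For some positive constants $\underline\Theta$ and $\overline\Theta$,
\begin{equation}\label{bounds}
\tfrac23\vr\le\rho\le\tfrac43\vr,\qquad \underline\Theta\le\theta\le\overline\Theta\qquad\text{on }\R^3\times[0,\infty).
\end{equation}
Furthermore,
\begin{equation}\label{limit}
\lim_{t\to\infty}\big(\|\D\rho\|_{H^1}+\|\D u\|_{H^1}+\|\D\theta\|_{H^1}\big)=0.
\end{equation}
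\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1.1]{LLSY} include $\al>4$ and a bound on $\|\rho_0-\vr\|_{H^2}$ independent of $\vr$, and the threshold there also depends on $u_0$ and $\theta_0$. These hypotheses imply \eqref{data} for large $\vr$. The case $\al\le4$ is posed as a problem in \cite[Remark 1.2]{LLSY}, and Theorem \ref{th1} settles it for $\al>2$. We make no claim for $\al\le2$.
\end{remark}

\begin{remark}\label{rem:W24}
The statement in \cite{LLSY} also lists $u\in L^2(0,\infty;W^{2,4})$. Its derivative part, $\D u\in L^2(0,\infty;W^{1,4})$, is what the estimates there give, and it follows from \eqref{reg}. So do $u\in L^2(0,\infty;W^{2,6})$ and $u\in L^2(0,T;W^{2,4})$ for all finite $T$. The remaining part, $u\in L^2(0,\infty;L^4)$, is false for general $H^2$ data; see Remark \ref{rem:ex}. Every other conclusion of \cite[Theorem 1.1]{LLSY} appears unchanged in Theorem \ref{th1}.
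\end{remark}

We turn to decay rates. Near an equilibrium they go back to \cite{MN79}. For large isentropic solutions, He, Huang and Wang \cite{HHW} obtained them by Schonbek's Fourier splitting method \cite{Sch}, and \cite{LLSY} adapted that approach to \eqref{NS}. Our second result contains \cite[Theorem 1.2]{LLSY}, where the norm is $H^1$.

\begin{theorem}\label{th2}
In Theorem \ref{th1}, assume also that $(\rho_0-\vr,u_0,\theta_0-1)\in L^{p_0}$ for some $p_0\in[1,2]$. Then
\begin{equation}\label{decay}
\|(\rho-\vr,u,\theta-1)\|_{H^2}+\|(\dot u,\dot\theta)\|_{L^2}\le\bar C(1+t)^{-\beta},\qquad \beta=\frac34\Big(\frac2{p_0}-1\Big),
\end{equation}
with $\bar C$ independent of $t$.
\end{theorem}

Let us describe the proofs. After division by $\rho$, the viscosity has size $\nu=\vr^{\al-1}$ and the conductivity has size $k=\kappa/\vr$. Since $k$ is small and $\theta-1$ is not, the small-data theory does not apply directly.
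\begin{itemize}
\item \emph{Global existence.} The entropy identity controls the $L^2$ level, as in \cite{Hoff,HL,LLSY}. We estimate first and second derivatives together by the energy method of \cite{MN80}, including its cross term between the velocity and the density gradient. Two observations make this work for large data. First, the coupling between $u$ and $\theta$ costs only $(\nu k)^{-1}$ times the dissipation, and $\nu k=\kappa\vr^{\al-2}$ is large. Second, the viscous heating, which has no small factor, is bounded by the dissipation of the velocity because $H^2$ is an algebra. If the squared norms are assumed to be at most $M^2$, it is absorbed by giving the velocity a weight of order $M$. The initial energy is then only of order $M$, so the bootstrap closes for large $M$.

\item \emph{Asymptotic behavior.} We apply Fourier splitting to the same functional. In the variables $(\ln\rho,u,\theta)$ every nonlinear term is an integrable product containing a derivative. A single use of Gronwall's inequality then gives the rate for all $p_0$, with no iteration.
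\end{itemize}

Section \ref{sec2} contains the reformulation, the product estimates and local existence. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec3} and \ref{sec4}. No result of \cite{LLSY} is used.

\section{Preliminaries}\label{sec2}

\subsection{Notations and Inequalities}

All function spaces are over $\R^3$, and $\|v\|_{H^s}^2=\sum_{j\le s}\|\D^jv\|_{L^2}^2$. We write $\langle\cdot,\cdot\rangle$ for the inner product \emph{of $H^1$}, and
\[
[v]=\|\D v\|_{H^1},\qquad\text{so that}\qquad [\D v]=\|\D^2v\|_{H^1}=\|\Delta v\|_{H^1}.
\]
In Sections \ref{sec2} and \ref{sec3}, the letter $C$ denotes constants that depend only on $\al,\mu,\lambda,R$. Any further dependence is shown by subscripts. Constants with the subscript $\vr$ may depend on all parameters, but not on time.

\begin{lemma}\label{lem:prod}
For $v,w\in H^2$ and $z\in H^1$,
\[
\|v\|_{L^\infty}\le C\|\D v\|_{L^2}^{1/2}\|\D^2v\|_{L^2}^{1/2}\le C[v],\qquad \|vz\|_{H^1}\le C[v]\|z\|_{H^1},\qquad [vw]\le C[v][w].
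\]
If $[v]\le1$ and $\gamma\in\R$, then $[e^{\gamma v}-1]\le C_\gamma[v]$.
\end{lemma}

\begin{proof}
The first bound is a Gagliardo--Nirenberg inequality. The second follows from it and $\|z\D v\|_{L^2}\le\|z\|_{L^6}\|\D v\|_{L^3}$. The third is the second applied to $v\D w+w\D v$. The last follows from the chain rule and $\|\D v\|_{L^4}\le C[v]$.
\end{proof}

\subsection{Reformulation and local existence}

Set
\[
q=\ln(\rho/\vr),\quad \vt=\theta-1,\quad \nu=\vr^{\al-1},\quad k=\kappa/\vr,\quad a=e^{(\al-1)q},\quad \cL u=\mu\Delta u+(\mu+\lambda)\D\dv u.
\]
Dividing \eqref{NS} by $\rho$, we obtain
\begin{equation}\label{sys}
\begin{cases}
q_t+\dv u=-u\cdot\D q,\\[3pt]
u_t-\nu\cL u+R\D q+R\D\vt=f,\\[3pt]
\vt_t-k\Delta\vt+R\dv u=g+h,
\end{cases}
\end{equation}
where
\begin{align*}
f&=-u\cdot\D u-R\vt\D q+\nu(a-1)\cL u+\al\nu a\,\bS(u)\D q,\\
g&=-u\cdot\D\vt-R\vt\dv u+k(e^{-q}-1)\Delta\vt,\\
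h&=\nu a\,\bS(u):\D u.
\end{align*}
The conditions on $\mu$ and $\lambda$ give $h\ge0$ and $\mu+\lambda>0$.

\begin{lemma}\label{lem:nl}
Let $q\in H^2$ with $[q]\le1$, and let $u,\vt\in H^3$. Then
\begin{gather}
\|f\|_{H^1}\le C\big([u]^2+[\vt]+\nu[q][\D u]\big),\qquad \|g\|_{H^1}\le C\big([u][\vt]+k[q][\D\vt]\big),\label{fg}\\
[h]\le C\nu[\D u]^2,\qquad \|h\|_{H^1}\le C\nu[u]^{3/2}[\D u]^{1/2}.\label{h}
\end{gather}
Moreover, $V=(\sqrt R\,q,u,\vt)$ and $\cN=(-\sqrt R\,u\cdot\D q,\,f,\,g+h)$ satisfy
\begin{equation}\label{N}
\|\cN\|_{L^2}\le C_\vr[V]^2,\qquad \|\cN\|_{L^1}\le C_\vr\|V\|_{H^1}[V].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:prod}, $[a-1]+[e^{-q}-1]\le C[q]$. In particular, multiplication by $a$ is bounded for both $\|\cdot\|_{H^1}$ and $[\,\cdot\,]$. Applying the product bounds to each term gives \eqref{fg} and the first part of \eqref{h}. For the second part, use $\|h\|_{H^1}\le C\nu\|\D u\|_{L^\infty}[u]$. Finally, \eqref{N} follows from the pointwise bound $|\cN|\le C_\vr\big(|V|(|\D V|+|\D^2V|)+|\D V|^2\big)$.
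\end{proof}

If $u\in L^2(0,T;H^3)$ and $q_0\in H^2$, the transport equation $\eqref{sys}_1$ has a unique solution $q\in C([0,T];H^2)$; see \cite[Chapter 3]{BCD}.

\begin{lemma}\label{lem:tr}
This solution satisfies, for almost every $t$,
\begin{equation}\label{tr}
\frac12\ddt[q]^2+\langle\D\dv u,\D q\rangle\le C[\D u][q]^2,\qquad \|q_t\|_{H^1}\le C[u](1+[q]).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\D^j$ to $\eqref{sys}_1$ for $j=1,2$, multiply by $\D^jq$ and integrate by parts. For $j=2$ this is justified by mollification and Friedrichs' commutator lemma. The convection term contributes at most
\[
C\|\D u\|_{L^\infty}[q]^2+C\|\D^2u\|_{L^3}\|\D q\|_{L^6}\|\D^2q\|_{L^2}\le C[\D u][q]^2.
\]
The bound for $q_t$ follows from Lemma \ref{lem:prod}.
\end{proof}

By a \emph{solution on $[0,T]$} we mean a solution of \eqref{sys} with $(q,u,\vt)\in C([0,T];H^2)$ and $(u,\vt)\in L^2(0,T;H^3)$. The following local result is standard, and we include a proof for completeness.

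\begin{proposition}\label{prop:loc}
Let $\delta\in(0,1]$ be small in terms of $\al,\mu,\lambda,R$. If $(q_0,u_0,\vt_0)\in H^2$ and $[q_0]\le\delta/2$, then there is a unique solution on some interval $[0,T_*]$, and $[q]\le\delta$ there. The time $T_*$ depends on the data only through an upper bound for $\|(u_0,\vt_0)\|_{H^2}$.
\end{proposition}

\begin{proof}
For $w=(u,\vt)$, $j=1,2$ and $T\le\min\{1,1/\nu,1/k\}$, put
\[
\|w\|_{X_j}=\|w\|_{L^\infty_TH^j}+\nu^{1/2}\|\D u\|_{L^2_TH^j}+k^{1/2}\|\D\vt\|_{L^2_TH^j}.
\]
The solution of $u_t-\nu\cL u=F$, $\vt_t-k\Delta\vt=G$ is continuous in $H^j$ and obeys the energy estimate
\begin{equation}\label{lin}
\|w\|_{X_j}\le C\big(\|w_0\|_{H^j}+\nu^{-1/2}\|F\|_{L^2_TH^{j-1}}+k^{-1/2}\|G\|_{L^2_TH^{j-1}}\big).
\end{equation}
With this $C$, let $K=2C(1+\|w_0\|_{H^2})$. The ball $\|w\|_{X_2}\le K$ is complete in the norm of $X_1$. Given $w$ in this ball, solve $\eqref{sys}_1$ for $q$. Since $\int_0^T[\D u]\,\dif t\le K(T/\nu)^{1/2}$, \eqref{tr} gives $[q]\le\delta$ for small $T$. Let $\Gamma w$ solve the linear system with data $w_0$ and
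\[
F=f-R\D q-R\D\vt,\qquad G=g+h-R\dv u,
\]
both evaluated at $(q,w)$. By \eqref{fg}, \eqref{h} and \eqref{lin},
\[
\|\Gamma w\|_{X_2}\le K/2+C\delta K+C_{K,\vr}T^{1/4}.
\]

Now take $w_1,w_2$ in the ball, and mark differences by a tilde. From $\tilde q_t+u_1\cdot\D\tilde q=-\tilde u\cdot\D q_2-\dv\tilde u$ we get $\|\tilde q\|_{L^\infty_TH^1}\le C_{K,\vr}T^{1/2}\|\tilde w\|_{X_1}$. H\"older's and Sobolev's inequalities give
\begin{align*}
\nu^{-1/2}\|\tilde F\|_{L^2}+k^{-1/2}\|\tilde G\|_{L^2}\le{}& C\delta\big(\nu^{1/2}[\tilde u]+k^{1/2}[\tilde\vt]\big)\\
&+C_{K,\vr}\big((1+[\D w_2])\|\tilde q\|_{H^1}+\|\tilde w\|_{H^1}+\|\D\tilde u\|_{L^3}\big).
\end{align*}
By interpolation, $\|\D\tilde u\|_{L^2_TL^3}\le C_\vr T^{1/4}\|\tilde w\|_{X_1}$. Hence
\[
\|\Gamma w_1-\Gamma w_2\|_{X_1}\le(C\delta+C_{K,\vr}T^{1/4})\|\tilde w\|_{X_1}.
\]
For small $\delta$, and then small $T$, the map $\Gamma$ is a contraction of the ball. Its fixed point is the solution. The same difference estimate, on short time intervals, gives uniqueness.
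\end{proof}

\section{Global Existence of Large Strong Solution}\label{sec3}

We take $\delta$ as in Proposition \ref{prop:loc}, and so small that $[q]\le\delta$ implies $|q|\le\ln\frac43$. It will be decreased once more in \S\ref{sec:close}, again in terms of $\al,\mu,\lambda,R$ only. By \eqref{data}, $\|q_0\|_{H^2}\le C\eta\le\delta/2$ for small $\eta$.

The dissipation and the small parameter are
\[
\cD=\nu\|\D u\|_{H^2}^2+k\|\D\vt\|_{H^2}^2,\qquad \ep=\frac1{\nu^2}+\frac1{\nu k}=\vr^{2-2\al}+\kappa^{-1}\vr^{2-\al}.
\]
Directly from these definitions,
\begin{equation}\label{key}
\nu^{-1}\big([u]^2+[\vt]^2\big)+k^{-1}[u]^2\le\ep\cD.
\end{equation}
The hypothesis $\al>2$ is used only to ensure that $\ep\to0$ as $\vr\to\infty$. The main step is the following a priori estimate.

\begin{proposition}\label{prop:main}
There are $M\ge1$ and $\eta,\ep_0>0$, depending only on $\al,\mu,\lambda,R,C_0,\underline\theta$, with the following property. Assume \eqref{data} and $\ep\le\ep_0$. If a solution on $[0,T]$ satisfies
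\begin{equation}\label{hyp}
[u]^2+[\vt]^2\le M^2,\qquad [q]\le\delta\qquad\text{on }[0,T],
\end{equation}
then
\begin{equation}\label{concl}
[u]^2+[\vt]^2\le M^2/4,\qquad [q]\le\delta/2\qquad\text{on }[0,T],
\end{equation}
and
\begin{equation}\label{unif}
\sup_{[0,T]}\|(q,u,\vt)\|_{H^2}^2+\int_0^T\big(\cD+\nu^{-1}[q]^2\big)\dif t\le C_M.
\end{equation}
\end{proposition}

In Lemmas \ref{lem:pos}--\ref{lem:q} we assume \eqref{hyp} for an arbitrary $M\ge1$. Lemmas \ref{lem:nl} and \ref{lem:tr} give $(q_t,u_t,\vt_t)\in L^2(0,T;H^1)$. So the functionals below are absolutely continuous, and the differential inequalities hold for almost every $t$.

\subsection{Lower-order uniform estimates}

We begin with the minimum principle for the temperature.

\begin{lemma}\label{lem:pos}
On $\R^3\times[0,T]$ we have $\theta\ge m(t):=\underline\theta\exp\big(-R\int_0^t\|\dv u\|_{L^\infty}\dif s\big)>0$.
\end{lemma}

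\begin{proof}
Let $y=m-\theta$. Since $h\ge0$ and $m'+Rm\dv u\le0$,
\[
e^q\dot y-k\Delta y=e^q(m'+R\theta\dv u-h)\le-Re^qy\dv u.
\]
The positive part $y_+$ vanishes at $t=0$. It also vanishes for large $|x|$, because $m\le\underline\theta<1$. Multiplying by $y_+$ and using $(e^q)_t+\dv(e^qu)=0$, we obtain
\[
\ddt\int e^qy_+^2\,\dif x\le2R\|\dv u\|_{L^\infty}\int e^qy_+^2\,\dif x.
\]
Hence $y_+=0$.
\end{proof}

We can therefore define the relative entropy
\[
\cE=\int\Big(\tfrac12e^q|u|^2+R(qe^q-e^q+1)+e^q(\vt-\ln\theta)\Big)\dif x.
\]

\begin{lemma}\label{lem:ent}
There is $c_M>0$ such that
\begin{gather}
\cE'+c_M\big(\nu\|\D u\|_{L^2}^2+k\|\D\vt\|_{L^2}^2\big)\le0,\label{E}\\
C^{-1}\|(q,u)\|_{L^2}^2+c_M\|\vt\|_{L^2}^2\le\cE\le C\|(q,u)\|_{L^2}^2+C(\inf\theta)^{-2}\|\vt\|_{L^2}^2.\label{Eeq}
\end{gather}
\end{lemma}

\begin{proof}
Multiply the three equations in \eqref{NS} by $Rq$, $u$ and $1-1/\theta$, respectively. Integrate, add, and divide by $\vr$. The pressure terms cancel, which leaves
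\[
\cE'+\int\Big(\frac{e^qh}{\theta}+k\frac{|\D\theta|^2}{\theta^2}\Big)\dif x=0.
\]
Now \eqref{E} follows from $h\ge0$, $\theta\le1+C[\vt]\le CM$ and $\int\bS(u):\D u\,\dif x\ge\mu\|\D u\|_{L^2}^2$. The bounds \eqref{Eeq} follow from Taylor's formula, since $|q|\le\ln\frac43$ and $\inf\theta\le1$.
\end{proof}

\subsection{Higher-order uniform estimates}

By \eqref{fg}, \eqref{key} and \eqref{hyp},
\begin{equation}\label{fg2}
\nu^{-1}\|f\|_{H^1}^2\le C\nu[q]^2[\D u]^2+C_M\ep\cD,\qquad k^{-1}\|g\|_{H^1}^2\le Ck[q]^2[\D\vt]^2+C_M\ep\cD.
\end{equation}

\begin{lemma}\label{lem:ut}
The velocity and the temperature satisfy
\begin{align}
\ddt[u]^2+\mu\nu[\D u]^2&\le C\nu^{-1}[q]^2+C\delta^2\nu[\D u]^2+C_M\ep\cD,\label{U}\\
\ddt[\vt]^2+k[\D\vt]^2&\le CM\nu[\D u]^2+C\delta^2k[\D\vt]^2+C_M\ep\cD.\label{T}
\end{align}
\end{lemma}

\begin{proof}
Take the $H^1$ inner product of $\eqref{sys}_2$ with $-\Delta u$. Since $\langle\cL u,\Delta u\rangle\ge\mu[\D u]^2$, Young's inequality gives
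\[
\ddt[u]^2+\mu\nu[\D u]^2\le C\nu^{-1}\big([q]^2+[\vt]^2+\|f\|_{H^1}^2\big).
\]
Next take the $H^1$ inner product of $\eqref{sys}_3$ with $-\Delta\vt$, and write the heating term as $\langle\D h,\D\vt\rangle$. This gives
\[
\ddt[\vt]^2+k[\D\vt]^2\le Ck^{-1}\big([u]^2+\|g\|_{H^1}^2\big)+2[h][\vt].
\]
By \eqref{h} and \eqref{hyp}, $[h][\vt]\le CM\nu[\D u]^2$. The other terms are bounded by \eqref{key} and \eqref{fg2}.
\end{proof}

For the density we use the cross term of \cite{MN80}. Let
\[
J=\bar\mu[q]^2+2\nu^{-1}\langle u,\D q\rangle,\qquad \bar\mu=2\mu+\lambda.
\]
Young's inequality, $\nu^{-2}\le\ep$ and \eqref{Eeq} show that
\begin{equation}\label{Jeq}
\big|J-\bar\mu[q]^2\big|\le\tfrac12\bar\mu[q]^2+C\ep\big(\cE+[u]^2\big).
\end{equation}

\begin{lemma}\label{lem:q}
We have
\begin{equation}\label{Q}
J'+R\nu^{-1}[q]^2\le C\nu[\D u]^2[q]^2+C_M\ep\cD.
\end{equation}
\end{lemma}

\begin{proof}
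Take the $H^1$ inner product of $\eqref{sys}_2$ with $\D q$. Curls are orthogonal to gradients, so $\langle\cL u,\D q\rangle=\bar\mu\langle\D\dv u,\D q\rangle$, and
\[
\ddt\langle u,\D q\rangle-\bar\mu\nu\langle\D\dv u,\D q\rangle+R[q]^2=\langle f-R\D\vt,\D q\rangle-\langle\dv u,q_t\rangle.
\]
Divide by $\nu$ and add $\bar\mu$ times the first inequality in \eqref{tr}. The terms $\langle\D\dv u,\D q\rangle$ cancel. As $\|q_t\|_{H^1}\le C[u]$, we get
\[
\tfrac12J'+R\nu^{-1}[q]^2\le C[\D u][q]^2+C\nu^{-1}\big(\|f\|_{H^1}+[\vt]\big)[q]+C\nu^{-1}[u]^2.
\]
By Young's inequality, the right-hand side is at most
\[
\tfrac12R\nu^{-1}[q]^2+C\nu[\D u]^2[q]^2+C\nu^{-1}\big(\|f\|_{H^1}^2+[\vt]^2+[u]^2\big).
\]
We conclude by \eqref{key} and \eqref{fg2}.
\end{proof}

\subsection{The Lyapunov functional and global existence}\label{sec:close}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The constants are chosen in the order $B,\delta,A$, then $M$, and finally $\ep_0,\eta$. The first three depend only on $\al,\mu,\lambda,R$.

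\textbf{Step 1}: The Lyapunov inequality.
Add $B$ times \eqref{Q} to \eqref{U}, where $BR$ exceeds the constant $C$ in \eqref{U} by $1$. Then fix $\delta$ so small that half of the dissipation absorbs the terms containing $\delta^2$, both in this sum and in \eqref{T}. We obtain
\begin{align*}
\ddt\big([u]^2+BJ\big)+\tfrac12\mu\nu[\D u]^2+\nu^{-1}[q]^2&\le C_M\ep\cD,\\
\ddt[\vt]^2+\tfrac12k[\D\vt]^2&\le C_1M\nu[\D u]^2+C_M\ep\cD,
\end{align*}
where $C_1$ is independent of $M$. Let $A=1+2(C_1+1)/\mu$ and
\[
\Phi=\cE+[\vt]^2+AM\big([u]^2+BJ\big).
\]
These two inequalities and \eqref{E} give $\Phi'+2c_M\cD+\nu^{-1}[q]^2\le C_M\ep\cD$, with a new $c_M>0$. If $\ep$ is small in terms of $M$, then
\begin{equation}\label{Lyap}
\Phi'+c_M\cD+\nu^{-1}[q]^2\le0.
\end{equation}
For such $\ep$, \eqref{Jeq} also gives
\begin{equation}\label{Phieq}
C^{-1}\Phi\le\cE+[\vt]^2+M\big([u]^2+[q]^2\big)\le C\Phi.
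\end{equation}

\textbf{Step 2}: The velocity and the temperature.
By \eqref{data} and \eqref{Eeq}, there is $N\ge1$, depending only on $\al,\mu,\lambda,R,C_0,\underline\theta$, such that $\cE(0)+[u_0]^2+[\vt_0]^2+[q_0]^2\le N$. Then \eqref{Lyap} and \eqref{Phieq} yield
\[
[u]^2+[\vt]^2\le C\Phi(t)\le C\Phi(0)\le C_2MN,
\]
where $C_2\ge1$ is independent of $M$. We choose $M=4C_2N$, which gives the first bound in \eqref{concl}. Integrating \eqref{Lyap} and using \eqref{Eeq} and \eqref{Phieq}, we obtain \eqref{unif}.

\textbf{Step 3}: The density.
Integrate \eqref{Q}, and use \eqref{Jeq}, $\cE\le N$ and \eqref{unif}. This gives
\[
[q(t)]^2\le C[q_0]^2+C_M\ep+C\int_0^t\cD\,[q]^2\,\dif s.
\]
Since $\int_0^T\cD\,\dif t\le C_M$, Gronwall's inequality shows that $[q]^2\le C_M(\eta^2+\ep)$. This is at most $\delta^2/4$ for small $\eta$ and $\ep_0$.
\end{proof}

Choose $\vr_*>1$ so that $\ep\le\ep_0$ for $\vr\ge\vr_*$. Let $T^*$ be the supremum of the times $T$ for which a solution on $[0,T]$ satisfying \eqref{hyp} exists. The data satisfy \eqref{concl}, so $T^*>0$ by Proposition \ref{prop:loc} and continuity.

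Suppose that $T^*<\infty$. By \eqref{concl} and \eqref{unif}, Proposition \ref{prop:loc} applies at every time before $T^*$ with the same life span. The solution therefore extends past $T^*$. By \eqref{concl} and continuity it still satisfies \eqref{hyp} slightly beyond $T^*$, a contradiction. Hence the solution is global, and \eqref{concl}, \eqref{unif} and \eqref{Lyap} hold on $[0,\infty)$. It is unique by Proposition \ref{prop:loc}.

\subsection{Large time behavior and bounds of the temperature}

\begin{proof}[End of the proof of Theorem \ref{th1}]
The first line of \eqref{reg} follows from \eqref{unif} and Lemma \ref{lem:prod}. For the second line we read the time derivatives from \eqref{sys}. By \eqref{fg}, \eqref{h}, \eqref{N} and \eqref{tr},
\[
\|(u_t,\vt_t)\|_{H^1}^2\le C_\vr\big(\cD+[q]^2\big)\in L^1(0,\infty),\qquad \|(u_t,\vt_t)\|_{L^2}+\|q_t\|_{H^1}\le C_\vr,
\]
and $\rho_t=\vr e^qq_t$. The density bounds in \eqref{bounds} follow from $|q|\le\ln\frac43$. Also $\theta\le\overline\Theta:=1+CM$, a constant independent of $\vr$.

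Let $Y=[q]^2+[u]^2+[\vt]^2$. By \eqref{unif}, $Y\in L^1(0,\infty)$, so $Y(t_n)\to0$ for some sequence $t_n\to\infty$. By \eqref{tr}, \eqref{U} and \eqref{T}, $Y'\le C_\vr(\cD+[q]^2)$. Therefore
\[
\sup_{t\ge t_n}Y(t)\le Y(t_n)+C_\vr\int_{t_n}^\infty\big(\cD+[q]^2\big)\dif t\longrightarrow0.
\]
This proves \eqref{limit}, because $[\rho-\vr]\le C\vr[q]$.

In particular $\|\vt\|_{L^\infty}\le C[\vt]\to0$, so $\theta\ge\frac12$ after some time $T_1$. By Lemma \ref{lem:pos}, we may take $\underline\Theta=\min\{\frac12,m(T_1)\}$.
\end{proof}

\begin{remark}\label{rem:ex}
Here is the example announced in Remark \ref{rem:W24}. Let
\[
\rho_0=\vr,\qquad \theta_0=1,\qquad u_0=(1+|x|^2)^{-4/3}(-x_2,x_1,0)\in H^2.
\]
No solution with $(\rho-\vr,u)\in L^\infty(0,\infty;H^2)$ can have $u\in L^2(0,\infty;L^4)$.

To see this, take a nonzero $\psi\ge0$ in $C_c^\infty((1,2))$, and $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$. The field $\phi=\psi(|x|)(-x_2,x_1,0)$ is divergence free. Testing the momentum equation with $\phi_\ell=\chi(t/\ell^2)\phi(x/\ell)$ gives
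\[
\vr\int u_0\cdot\phi(x/\ell)\,\dif x=-\iint u\cdot\big(\rho\,\partial_t\phi_\ell+\mu\vr^\al\Delta\phi_\ell\big)+\iint\big((\rho^\al-\vr^\al)\bS(u)-\rho u\otimes u\big):\D\phi_\ell.
\]
As $\ell\to\infty$, the left side is bounded below by a positive multiple of $\ell^{4/3}$. The last integral is $O(\ell)$, since the bracket lies in $L^\infty_tL^1_x$ and $\|\D\phi_\ell\|_{L^1_tL^\infty_x}=O(\ell)$. The norms of $\partial_t\phi_\ell$ and $\Delta\phi_\ell$ in $L^2_tL^{4/3}_x$ are $O(\ell^{5/4})$. If $u$ belonged to $L^2_tL^4_x$, the right side would thus be $O(\ell^{5/4})$, which is impossible.
\end{remark}

\section{$H^2$ Asymptotic Behavior}\label{sec4}

In this section the constants may depend on $\vr$, the parameters and the data, but not on $t$. Recall that $V=(\sqrt R\,q,u,\vt)$. Its initial value $V_0$ belongs to $L^{p_0}$, since $|q_0|\le C|\rho_0-\vr|$. By \eqref{bounds}, \eqref{Eeq}, \eqref{Lyap} and \eqref{Phieq}, there is $c_0>0$ such that
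\begin{equation}\label{diss}
\Phi'+c_0[V]^2\le0,\qquad C^{-1}\|V\|_{H^2}^2\le\Phi\le C\|V\|_{H^2}^2.
\end{equation}
Put $I(t)=\int_0^t\Phi\,\dif s$. We first estimate the low frequencies.

\begin{lemma}\label{lem:low}
For all $\sigma>0$ and $t\ge0$,
\[
\int_{|\xi|\le\sigma}|\widehat V(\xi,t)|^2\,\dif\xi\le C\sigma^{4\beta}+C\sigma^3I(t).
\]
\end{lemma}

\begin{proof}
In terms of $V$, the first-order part of the left side of \eqref{sys} is skew-symmetric, and the right side is $\cN$. Hence
\[
\tfrac12\partial_t|\widehat V|^2+\nu\mu|\xi|^2|\widehat u|^2+\nu(\mu+\lambda)|\xi\cdot\widehat u|^2+k|\xi|^2|\widehat\vt|^2\le|\widehat\cN||\widehat V|.
\]
It follows that $|\widehat V(\xi,t)|\le|\widehat V_0(\xi)|+\int_0^t\|\cN\|_{L^1}\dif s$. By \eqref{N} and \eqref{diss},
\[
\Big(\int_0^t\|\cN\|_{L^1}\dif s\Big)^2\le CI(t)\int_0^\infty[V]^2\,\dif s\le CI(t).
\]
Finally, the inequalities of H\"older and Hausdorff--Young give $\int_{|\xi|\le\sigma}|\widehat V_0|^2\,\dif\xi\le C\sigma^{4\beta}\|V_0\|_{L^{p_0}}^2$.
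\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Plancherel's theorem, there is $C_3$ such that
\[
\Phi\le C_3\int_{|\xi|\le\sigma}|\widehat V|^2\,\dif\xi+C_3\sigma^{-2}[V]^2\qquad\text{for }0<\sigma\le1.
\]
Following \cite{Sch}, take $\sigma^2=t_0/(t_0+t)$ with $t_0=2C_3/c_0$. Then \eqref{diss} and Lemma \ref{lem:low} give
\[
\ddt\big((t_0+t)^2\Phi\big)\le2C_3(t_0+t)\int_{|\xi|\le\sigma}|\widehat V|^2\,\dif\xi\le C(1+t)^{1-2\beta}+C(1+t)^{-1/2}I(t).
\]
Since $I$ is nondecreasing and $2\beta\le\frac32$, integration yields
\begin{equation}\label{ode}
I'(t)=\Phi(t)\le C(1+t)^{-2\beta}+C(1+t)^{-3/2}I(t).
\end{equation}
The coefficient $(1+t)^{-3/2}$ is integrable, so Gronwall's inequality gives
\[
I(t)\le C\int_0^t(1+s)^{-2\beta}\,\dif s\le C(1+t)^{\frac32-2\beta}\int_0^\infty(1+s)^{-\frac32}\,\dif s.
\]
Inserting this into \eqref{ode}, we find $\|V\|_{H^2}^2\le C\Phi\le C(1+t)^{-2\beta}$. Lastly, $\|\rho-\vr\|_{H^2}\le C\|q\|_{H^2}$, and \eqref{sys} and \eqref{N} give $\|(\dot u,\dot\theta)\|_{L^2}\le C[V]$. This proves \eqref{decay}.
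\end{proof}

\end{document}
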